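# A short proof of Vakil's recursions for characteristic numbers of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakil found recursions for the numbers of rational and elliptic plane curves through given points and tangent to given lines, including elliptic curves with fixed $j$-invariant. We give a short proof of these recursions, and allow flag conditions as well. Each count is treated as the degree of a single map, so no transversality lemmas are needed. The auxiliary counts of rational curves all come from two identities on a fibred surface.

## 1. The theorem

We work over $\mathbb C$. The result extends to any algebraically closed field of characteristic zero by the Lefschetz principle.

Let $f:C\to\mathbb P^2$ be a map from a nodal curve with dualizing sheaf $\omega$, and put $L=f^*\mathcal O(1)$. We identify a line $\ell$ with its equation. A point $q\in C$ *satisfies*

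- a point $P$ if $f(q)=P$;
- a line $\ell$ if $f(q)\in\ell$ and $d(\ell\circ f)(q)=0$ in the fibre of $L\otimes\omega$;
- a flag $P\in\ell$ if it satisfies both $P$ and $\ell$.

Fix $a$ points, $b$ lines and $c$ flags, all general. A *solution* is a map $f$ together with one marked point satisfying each condition. The marks may coincide. All counts and lengths are weighted by $1/|\mathrm{Aut}|$.

Let $R_d(a,b,c)$ and $E_d(a,b,c)$ count the solutions of degree $d\ge1$ with smooth connected source of genus $g=0$ and $g=1$ respectively, where $a+b+2c=3d+g-1$.

Let $N_d$, $NL_d$ and $NP_d$ count the solutions with smooth rational source and an unordered pair $p\ne p'$ such that $f(p)=f(p')$. This image point is respectively free, on a general line, or at a general point, and $a+b+2c$ is respectively $3d-1$, $3d-2$, or $3d-3$.

For other indices all these numbers are zero. They are the classical counts of irreducible plane curves, except that in degree 2 the numbers $E,N,NL,NP$ count double covers of lines, as they do in [V1] (see §2).

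Write
$$R=\sum R_d(a,b,c)\frac{x^ay^bw^c}{a!\,b!\,c!}e^{dz},$$
and likewise for the other counts. Subscripts $x,y,z,w$ denote derivatives. Put
$$\langle F,G\rangle=F_zG_z+2y(F_xG_z+F_zG_x)+(2y^2+2w)F_xG_x,$$
$$J=N+2y\,NL+(2y^2+2w)NP.$$

**Theorem.** *The elliptic numbers satisfy*
$$E_y=E_x+\tfrac1{12}J_z+\langle R_z,E\rangle,\qquad E_w=\tfrac1{12}J_x+\langle R_x,E\rangle.\tag{1}$$
*For $a+b+2c=3d-1$, the number of elliptic solutions with $j$-invariant $j_0\in\mathbb C$ is $J_d(a,b,c)/e$. Here $e=3$ for $j_0=0$, $e=2$ for $j_0=1728$, and $e=1$ otherwise. The rational numbers satisfy*
$$2N=R_{zz}-3R_z+2R,\qquad 2NL=2R_{xz}-2R_x-R_y,\qquad 2NP=R_{xx}-R_w,\tag{2}$$
$$R_{yz}=R_{xz}-R_x+\tfrac12\langle R_z,R_z\rangle,\tag{3}$$
$$R_{wzz}=R_{xx}+\langle R_x,R_{zz}\rangle,\tag{4}$$
$$R_{xxx}=\langle R_{xz},R_{xz}\rangle-\langle R_{xx},R_{zz}\rangle.\tag{5}$$

Equations (3)–(5) determine $R$ from $R_1(2,0,0)=1$. Then (2) gives $J$, and (1) gives $E$ from the initial values $E_d(3d,0,0)$. As in [V1], these initial values are supplied by the Eguchi–Hori–Xiong formula [P3]. That formula is neither used nor reproved here.

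At $w=0$, the coefficients of the first equation in (1) are Vakil's genus one recursion [V1, §2.4]. Those of (3) and of $J$ are his formulas in §2.3 and §2.5. His two recursions for $NP$ are deduced at the end of §5. We thus recover the main result of [V1]. We do not discuss the separate applications in its §3.

### Previous proofs

The rational characteristic numbers were determined by Pandharipande [P1] and Ernström–Kennedy [EK], after partial results in [DI]. Equation (5) at $y=w=0$ is Kontsevich's formula. The fixed-$j$ count without tangencies is due to Pandharipande [P2].

I know of two proofs in genus one.

Vakil's proof [V1, V2], extended to $\mathbb P^n$ by Nguyen [N], intersects divisors on the main component of the space of stable maps. It uses:

- Bertini-type lemmas for the tangency divisor;
- the description of that component from [V3];
- Kodaira's canonical bundle formula;
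- divisor relations from [P1] and [DH];
- two further degeneration arguments for $NP$, one with seven boundary sums.

The proof of Graber, Kock and Pandharipande [GKP] includes flags. It uses virtual classes, modified psi classes and topological recursion, and then removes the contribution of contracted elliptic tails.

### What is new

The contribution is the proof, not the formulas. We keep Vakil's idea of computing $\omega$ on a one-parameter family, and make three simplifications.

1. **Characteristic numbers are degrees of one evaluation map.** Degrees are additive in cycles. Hence one identity of cycles, (6) below, replaces the Bertini-type lemmas of [V1] and the splitting lemma of [GKP].
2. **Every computation takes place among maps with at most one node and no contracted component.** We need neither a description of the main component nor a virtual correction.
3. **Two identities on a surface give all of (2)–(5).** This replaces the inputs from [P1] and [DH]. Both degeneration arguments for $NP$ become instances of the product rule.

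Several ingredients have precedents. Conormal varieties are used for tangency problems in [FKM, EK], and fibred surfaces for point conditions in [R]. The bracket is Kock's deformed metric (see [GKP]). The cusp condition in Lemma 2 is known [V3], Lemma 3 is the semistable case of Kodaira's formula, and the case $S=S'$ of Lemma 4 appears in [P1]. All of these statements are proved below.

### Standard facts used

**(F1)** The stack $\overline{\mathcal M}_g(\mathbb P^2,d)$ of stable maps is a proper Deligne–Mumford stack [BM].

**(F2)** Where $H^1(C,f^*T_{\mathbb P^2})=0$, this stack is smooth of dimension $3d+g-1$, and is smooth over the stack of nodal curves [B]. In particular, the smoothing parameters of the nodes are part of a coordinate system.

**(F3)** A family of pointed genus one curves, smooth or irreducible nodal, with a generator $\eta$ of $\omega$, has a unique Weierstrass equation $(d\wp/\eta)^2=4\wp^3-g_2\wp-g_3$. The discriminant $\delta=g_2^3-27g_3^2$ vanishes exactly at the nodal curves, where it is a smoothing parameter of the node. The form $\delta\eta^{12}$ is independent of $\eta$. On the versal deformation of a smooth curve, $j=1728g_2^3/\delta$ has ramification index $e$. See [D].

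We also use that, on a complete local complete intersection (lci) of dimension $n$, a finite zero scheme of a section of a rank $n$ bundle has length $c_n$.

## 2. Counting by degrees

Fix $g\in\{0,1\}$ and $d$. Let $M\subset\overline{\mathcal M}_g(\mathbb P^2,d)$ be the open substack of maps that have at most one node and contract no component. Let $\pi:U\to M$ be the universal curve, $\Delta$ the nodal locus, and $M^\circ=M\setminus\Delta$. For $g=1$, let $\Delta_0\subset\Delta$ be the locus of irreducible curves.

Fact (F2) applies to every stable map that contracts no connected subcurve of arithmetic genus one. Indeed, by the Euler sequence and duality, it suffices that no nonzero section of $\omega$ vanishes on the preimage of a general line. For $g=0$ there is no nonzero section. For $g=1$, a nonzero section has no zero on the minimal genus one subcurve, and that subcurve meets the line.

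Thus $M$ and $U$ are smooth, and $\Delta$ is a smooth divisor.

### The evaluation map

Let $\check{\mathbb P}^2$ be the dual plane and $\mathbb F$ the flag variety. Define
$$\Lambda=\{(f,q,\ell): q\text{ satisfies }\ell\}\subset U\times\check{\mathbb P}^2.$$
It is cut out by the single equation $d(\ell\circ f)(q)=0$ in the $\mathbb P^1$-bundle $\{f(q)\in\ell\}$ over $U$. Since no component is contracted, $\Lambda$ is a relative Cartier divisor over $M$. So $\Lambda\to M$ is flat, and its fibres $\Lambda_f$ are lci curves.

For a smooth stack $W\to M$ of pure dimension, consider
$$\mathrm{ev}:\ W\times_MU^a\times_M\Lambda^{b+c}\longrightarrow K=(\mathbb P^2)^a\times(\check{\mathbb P}^2)^b\times\mathbb F^c,$$
where the powers are fibre products over $M$. The space of solutions in $W$ is a general fibre of $\mathrm{ev}$. Like any general fibre of a map from a pure-dimensional lci to a smooth variety in characteristic zero, it has the following properties.

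**(G1)** It is empty or an lci of the expected pure dimension, here $\dim W-(a+b+2c)$. It meets any prescribed closed subset of codimension $k$ in codimension at least $k$.

**(G2)** When the expected dimension is zero, its length is the sum of the degrees over $K$ of the components of the source, counted with multiplicity. It is reduced if the source is generically reduced.

Write $\#W$ for this length, and also for the generating series of these lengths.

### These lengths are the classical counts

Let $C$ be irreducible of arithmetic genus $g$. If $d\ge2g+1$, then $L$ is very ample. A general triple of sections therefore maps $C$ birationally onto a nodal plane curve, immersing each branch. Otherwise $(g,d)=(1,2)$, and $f$ is a double cover of a line.

For a smooth source, $\Lambda_f$ consists of the graph of the Gauss map and the pencils of lines at the zeros of $df$, with their multiplicities. It is therefore reduced for immersions and for double covers. By (G2), $\#M^\circ$ equals $R$ or $E$. The same reasoning applies to the smooth locus $\{j=j_0\}\subset M^\circ$.

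Outside the double cover case, (G1) shows that each solution is birational onto its image and has general marks. A general point of the image has one preimage, and a general tangent line touches at one point, by biduality. (For $d=1$ and $b>0$ there are no solutions.) So solutions correspond bijectively to plane curves satisfying the conditions.

### Nodal sources

**Lemma 1.** *We have $\#\Delta_0=J$. The family of maps with two ordered components has series $\langle F,G\rangle$, where $F,G\in\{R,E\}$ correspond to the genera of the components.*

*Weighting by the degree of the first component replaces $F$ by $F_z$. Imposing an extra point condition on that component replaces $F$ by $F_x$. The same holds for $G$.*

*Proof.* On the normalization $\tilde C$, the sheaf $\omega_C$ becomes $\omega_{\tilde C}(p+p')$, where $p,p'$ lie over the node. So the equation of $\Lambda$ acquires one extra zero at each of $p$ and $p'$. Pushing forward gives the identity of cycles
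$$[\Lambda]=[\tilde\Lambda]+2[\Pi].\tag{6}$$
Here $\tilde\Lambda$ belongs to the normalized map, and $\Pi$ is the pencil of lines through the image of the node.

By flatness, the cycle of the source of $\mathrm{ev}$ is obtained by substituting (6) into each factor $\Lambda$ and expanding. By (G2), we may count the terms separately.

Choosing $\Pi$ for $k$ lines and $m$ flags forces the node into a general linear subspace $H\subset\mathbb P^2$ of codimension $r=k+2m$. In the generating series this choice has weight $(2y)^k(2w)^m/(k!\,m!)$. The total weights for $r=0,1,2$ are therefore
$$1,\qquad 2y,\qquad 2y^2+2w.$$

A map in $\Delta_0$ is the same as a rational map with an unordered pair $p\neq p'$ such that $f(p)=f(p')$. Its $\tilde\Lambda$ is generically reduced, as above. So the three counts are $N$, $NL$ and $NP$, and $\#\Delta_0=J$.

For two components, distribute the remaining conditions between them. Let $s_1,s_2\ge0$ be the dimensions of their two solution spaces, so that $s_1+s_2=r$. Up to symmetry there are four cases for $(s_1,s_2)$.

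- $(0,0)$: there are $d_1d_2$ ways to join curves of degrees $d_1,d_2$, by Bézout. This gives $F_zG_z$.
- $(0,1)$: the first curve meets the line $H$ in $d_1$ points, and the second must pass through the chosen one. That point is independent of the second curve's conditions, hence general for them by homogeneity of $\mathbb P^2$. This gives $F_zG_x$.
- $(1,1)$: both curves pass through the point $H$. This gives $F_xG_x$.
- $(0,2)$: the finitely many first curves miss the point $H$. This gives zero.

The weighted sum is $\langle F,G\rangle$. The count was made separately for each distribution of degrees and conditions, which proves the last assertions. ∎

## 3. Complete one-parameter families

**Lemma 2.** *If $a+b+2c=3d+g-2$, the curve $B$ of solutions in $M$ is complete.*

*Proof.* By (F1), the solutions in the closure $\overline M$ form a complete stack. We show that none lies over $\overline M\setminus M$.

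A stable map satisfies an at most one-dimensional set of points, of lines and of flags. A family with $n$ parameters therefore satisfies a subset of $K$ of dimension at most $n+a+b+c$. This is less than $\dim K$ if $n\le3d+g-3$. So it suffices to show that the conditions satisfied by maps in $\overline M\setminus M$ depend on at most $3d+g-3$ parameters.

If such a map contracts no genus one subcurve, then by stability it has at least two nodes. The bound follows from (F2).

Otherwise $g=1$. Let $Z$ be the maximal connected contracted subcurve of genus one. The rest of $C$ consists of $k\ge1$ rational trees, of degrees $d_i>0$, each attached to $Z$ at one point. The conditions satisfied depend only on these pointed trees. Their attaching points have a common image, so they have at most
$$2+\sum_i(3d_i-2)=3d+2-2k$$
parameters. This suffices for $k\ge2$.

For $k=1$, let $f'$ be the map on the tree and $p$ the attaching point. We claim that $df'(p)=0$.

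If not, some affine coordinate $u$ on the plane maps a closed disc $\mathbb D$ around $p$ isomorphically onto $\{|u|\le\varepsilon\}$. Since $f\in\overline M$, it deforms to maps $f_t$ from smooth curves. The circle $\partial\mathbb D$ deforms to a circle that $u\circ f_t$ maps bijectively onto $\{|u|=\varepsilon\}$. This circle bounds a smoothing $\Sigma$ of $Z\cup\mathbb D$, and $u\circ f_t$ is holomorphic on $\Sigma$. By the argument principle, it maps $\Sigma$ bijectively onto a disc. But $\Sigma$ has genus one. This proves the claim.

So $f'$ is not an immersion of a smooth curve, and it has at most $3d-2$ parameters. The point $p$ is one of the finitely many critical points on its non-contracted components. This gives the bound. ∎

For $r=0,1,2$, take $a+b+2c=3d+g-1-r$ and a general linear subspace $H\subset\mathbb P^2$ of codimension $r$. Let $Y_r$ be the space of solutions in $M$ with one more point $p$ such that $f(p)\in H$.

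Each $Y_r$ is a complete curve:

- $Y_0$ is the union of the sources of finitely many solutions.
- $Y_1$ is a finite flat cover of $B$ of degree $d$, since a general line contains no component of a member of $B$.
- $Y_2$ is the curve $B$ for $(a+1,b,c)$.

Letting $H$ vary exhibits $Y_r$ as a general fibre of a map whose source is flat and lci over $U$. By (G1), $Y_r$ is an lci, it has finitely many nodal members, and its image in $U$ avoids any prescribed subset of codimension two. In particular, $p$ is never a node.

Let $X\to Y_r$ be the family of curves, $S$ the section given by $p$, and $D=c_1(L)$. Write $G=R$ or $E$ according to the genus. As generating series, the intersection numbers on $X$ are as follows.

| | $D^2$ | $D\cdot S$ | $\omega\cdot S=-S^2$ |
|---|---|---|---|
| $Y_0$ | $0$ | $G_z$ | $(2g-2)G$ |
| $Y_1$ | $G_{xz}$ | $G_x$ | $G_y-G_x$ |
| $Y_2$ | $G_{xx}$ | $0$ | $G_w$ |

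The first row is immediate. In the other rows, $D^2$ is the length of the preimage of a general point, and $Y_1$ contributes its degree $d$ over $B$.

On $Y_1$, the number $D\cdot S$ counts the members for which $f(p)$ is a given general point of $H$. The section $d(H\circ f)(p)$ of $L\otimes\omega$ vanishes exactly where $p$ satisfies the line $H$. Hence $(D+\omega)\cdot S=G_y$.

On $Y_2$, the bundle $L|_S$ is trivial. For a general line $\ell\ni H$, the section $d(\ell\circ f)(p)$ vanishes exactly where $p$ satisfies the flag $H\in\ell$. Hence $\omega\cdot S=G_w$.

Each zero scheme just used is a general fibre of $\mathrm{ev}$, by its defining equations. It lies over $M^\circ$ by (G1).

## 4. Genus one

Let $T\subset U$ be the divisor swept out by the rational components of reducible fibres, which we call tails.

**Lemma 3.** $\omega^{12}\cong\mathcal O_U(\pi^*\Delta_0+12T)$.

*Proof.* Locally on $M$, choose a generator $\eta$ of $\pi_*\omega$. It vanishes exactly on the tails, so its divisor is a multiple of $T$. Both $\omega$ and $\mathcal O(T)$ have degree $-1$ on a tail, so its divisor is $T$.

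Choose a local section through the genus one components, and form the Weierstrass model, which contracts the tails. By (F2) and (F3), its discriminant $\delta$ is a local equation of $\Delta_0$.

The form $\delta\eta^{12}$ is independent of $\eta$. It is also independent of the section, because translations preserve $\eta$. So it is a global section of $\omega^{12}$ with the stated divisor. ∎

Take degrees on $Y_1$ and $Y_2$, using the table and Lemma 1.

On $Y_1$, the point $p$ has $d$ positions on an irreducible nodal curve, and $d_1$ positions on a tail of degree $d_1$. Therefore
$$E_y-E_x=\tfrac1{12}J_z+\langle R_z,E\rangle.$$
On $Y_2$, the point $p$ carries an extra point condition. Therefore
$$E_w=\tfrac1{12}J_x+\langle R_x,E\rangle.$$
This proves (1).

The map $j:M\to\mathbb P^1$ has polar divisor $\Delta_0$, so its degree on $B$ is $J_d(a,b,c)$. By (F2) and (F3), its fibre over $j_0$ in $M^\circ$ is $e$ times the smooth divisor $\{j=j_0\}$. The rest of that fibre has codimension two in $M$, because the elliptic component of a reducible curve has varying $j$-invariant. So $B$ misses it, and
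$$J=e\cdot\#\{j=j_0\}.$$
This proves the fixed-$j$ statement.

## 5. Genus zero

In a reducible fibre of $X\to Y_r$, let $d_1$ be the degree of the component meeting $S$, and $d_2$ the degree of the other. Sums over reducible fibres are taken with their multiplicities in the pullback of $\Delta$.

**Lemma 4.** *For any section $S'$ avoiding the nodes, possibly $S$ itself,*
$$(D-dS)(D-dS')=\sum_{S,S'\text{ on different components}}d_1d_2\;-\sum_{S,S'\text{ on the same component}}d_2^2.$$

*Proof.* Let $V$ be the sum of the fibre components missing $S$, each multiplied by its degree $d_2$. These components are Cartier divisors, being locally pulled back from the smooth stack $U$.

The class $D-dS+V$ has degree zero on every component of every fibre. The fibres have genus zero, so this class is pulled back from $Y_r$. Its product with $D-dS'$, which has degree zero on fibres, therefore vanishes.

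On a component missing $S$, the class $D-dS'$ has degree $-d_1$ if $S'$ meets that component, and degree $d_2$ otherwise. The formula follows. ∎

We apply this three times, reading the left side from the table and the right side from Lemma 1. Multiplication by $d$ is $\partial_z$.

On $Y_1$ with $S'=S$,
$$-R_{xz}-(R_y-R_x)_{zz}=-\langle R_z,R_{zz}\rangle=-\tfrac12\partial_z\langle R_z,R_z\rangle.$$
Dividing by $d$ gives (3).

On $Y_2$ with $S'=S$, we get $R_{xx}-R_{wzz}=-\langle R_x,R_{zz}\rangle$. This is (4).

On $Y_2$, let $S'$ be the mark of another point condition. Then $DS=DS'=SS'=0$ and $D^2=R_{xxx}$. This gives (5).

**Lemma 5.** *On $Y_0,Y_1,Y_2$, the number $D^2+(d-3)DS+S^2$ equals $2N$, $2NL$, $2NP$ respectively.*

*Proof.* Let $Q$ be the rank two bundle on $Y_r$ with fibre $\mathbb C^3/f(p)$. It has degree $D\cdot S$.

On $X$, the composite $L^{-1}\to\mathbb C^3\to Q$ vanishes at $p'$ exactly when $f(p')=f(p)$. In particular it vanishes on $S$. Dividing by the equation of $S$ gives a section of $Q\otimes L(-S)$. Its zeros are the points $p'\neq p$ with $f(p')=f(p)$, and the points $p'=p$ with $df(p)=0$.

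The pairs $(f,p)$ with $df(p)=0$ have codimension at least two in $U$, because a general $f$ is an immersion. So do the pairs where the source is reducible and $f(p)$ has a second preimage, because a general reducible map is injective outside a finite set. The curve $Y_r$ avoids both loci.

The zero scheme is therefore the finite scheme counted by $N$, $NL$ or $NP$, with the pair $p,p'$ ordered. Its length is
$$c_2(Q\otimes L(-S))=(D-S)^2+(d-1)DS=D^2+(d-3)DS+S^2.\qquad∎$$

Substituting the three rows of the table gives the three formulas (2). This completes the proof of the theorem. ∎

### Vakil's recursions for $NP$

Formula (2) makes these recursions unnecessary, but they follow at once. Put $\Theta=\frac12(\partial_x^2-\partial_w)$, so that $\Theta R=NP$. The product rule gives
$$\Theta\langle F,G\rangle=\langle\Theta F,G\rangle+\langle F,\Theta G\rangle+\langle F_x,G_x\rangle-F_xG_x.$$
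Applying $\Theta$ to (3) and (5) yields
$$NP_{yz}=NP_{xz}-NP_x+\langle R_z,NP_z\rangle+\tfrac12\big(\langle R_{xz},R_{xz}\rangle-R_{xz}^2\big),$$
$$\begin{aligned}NP_{xxx}={}&2\langle NP_{xz},R_{xz}\rangle-\langle NP_{xx},R_{zz}\rangle-\langle R_{xx},NP_{zz}\rangle\\&+\langle R_{xxz},R_{xxz}\rangle-R_{xxz}^2-\langle R_{xxx},R_{xzz}\rangle+R_{xxx}R_{xzz}.\end{aligned}$$
At $w=0$, the first is the recursion of [V1, Appendix A]. At $y=w=0$, the second is [V1, equation (3)].

Our formulas agree with the explicit recursions of [V1]. The differential equations displayed there have two misprints: the one for $NP$ omits $-\frac12R_{xz}^2$, and the one for $E$ omits two factors of $y$.
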